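\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent \emph{Proof. }}{\hfill \hbox{\rlap{$\sqcap$}$\sqcup$}\\}
\newcommand{\dg}{^\circ}
\newcommand{\T}{^{\mathrm T}}

\title{Dense Tetrahedra in Binary Sphere Packings\\ via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For spheres of radii $1$ and $\sqrt2-1$, Fernique and Pchelina determined the densest tetrahedron of each type in the additively weighted Delaunay decomposition of a saturated packing.
Their proof examines about $2.5$ billion boxes with interval arithmetic.
This paper gives a proof that can be checked with a pocket calculator.
It rests on the fact that the density of a tetrahedron is a convex function of its squared edge lengths.
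We also prove their conjecture that no sphere of such a tetrahedron meets the opposite face.
\end{abstract}

\section{Introduction}

A {\bf sphere packing} is a family of non-overlapping solid spheres, and its {\bf density} is the fraction of space that they fill.
A classical way to bound this density is to cut space into simple pieces and to find the densest piece.
This gives the exact answer for equal disks \cite{FT43}, and the bound $0.7796\ldots$ of Rogers for equal spheres \cite{Rog58}.
For unequal disks, Fejes T\'oth and Moln\'ar introduced a suitable triangulation \cite{FM58}, and Florian found its densest triangle \cite{Flo60}.

Fernique and Pchelina \cite{FP25} carried this approach over to spheres of radii $1$ and $r:=\sqrt2-1$, the ratio for which a small sphere exactly fills an octahedral hole in a close packing of large ones.
Their pieces are the {\bf FM-tetrahedra}.
These are the tetrahedra dual to the cells of a saturated packing, where the cell of a sphere consists of the points to which it is the nearest sphere.
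Each vertex is the center of a sphere of the packing.
The four spheres are externally tangent to a fifth one, the {\bf support sphere}, whose radius is less than $r$ by saturation.

The {\bf type} of a tetrahedron is the list of its four radii, and its {\bf density} is the fraction of its volume covered by its four spheres.
An edge is {\bf tight} if the spheres at its ends touch, and {\bf slack} otherwise.
We give a new proof of the main theorem of \cite{FP25}:

\begin{theorem}
\label{th:main}
Among the tetrahedra of a given type which have a support sphere of radius at most $r$, the density is maximal for exactly one, $T^*$, up to isometry.
\begin{itemize}
\item For the types $1111$, $11rr$ and $1rrr$, all the edges of $T^*$ are tight.
\item For the type $rrrr$, four edges are tight. The other two are adjacent and have length $r\sqrt{2\sqrt6+6}$.
\item For the type $111r$, five edges are tight. The sixth joins two large spheres and has length $4\sqrt{2r/(1+2r)}$.
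\end{itemize}
\end{theorem}

In the last two cases the support sphere has radius exactly $r$, so that, as in \cite{FP25}, $T^*$ is a limit of FM-tetrahedra (see Appendix~\ref{sec:realize}).
The density $\delta^*$ of $T^*$ is
\[
\begin{array}{c|ccccc}
\text{type}&1111&111r&11rr&1rrr&rrrr\\ \hline
\delta^*&0.7796\ldots&0.8125\ldots&0.8104\ldots&0.8065\ldots&0.7846\ldots
\end{array}
\]
The largest of these values is the bound on packing density drawn from the theorem in \cite{FP25}, which slightly improves the semidefinite programming bound of \cite{LOV14}.

The proof in \cite{FP25}, the only earlier one we know of, combines a local analysis near each $T^*$ with a subdivision of five-dimensional domains.
It takes ten programs and about $240$ hours of processor time.
The proof below uses none of its lemmas and no subdivision.
We show that the density is a strictly convex function of the \emph{squared} edge lengths.
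Moving away from any less dense tetrahedron therefore increases the density, and a densest tetrahedron must be prevented from doing so by the constraints.
This forces it either to have six tight edges or to have a small sphere touching the three others.
In the second case, the problem splits into three functions of one variable.

Some numerical work remains: about fifty evaluations of one closed formula for the density, and a short table for flat tetrahedra.
All these values are printed below.

Several ingredients come from earlier work.
Convexity of the density is conjectured in \cite{FP25}, where tetrahedra are parametrized by their edge lengths.
The integral formula from which we derive it is classical, and is familiar as a Feynman parameter integral \cite{DD98}.
Rivin used squared edge lengths to obtain concavity properties of the volume \cite{Riv03}.
Lemma~\ref{lem:hinge} is the usual perturbation argument for extreme correlation matrices \cite{LT94,LP96}.
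Sliding a vertex along an edge, as in Lemma~\ref{lem:sliding}, is a device of \cite{FM58,Hal97,FP25}.

Section~\ref{sec:settings} establishes convexity and settles the type $1111$.
Section~\ref{sec:strategy} explains how convexity constrains a maximum.
Section~\ref{sec:near} studies the family which contains the two non-tight optima, and Section~\ref{sec:away} rules out everything else.
Section~\ref{sec:values} collects the remaining numerical values.

\section{FM-tetrahedra}
\label{sec:settings}

\subsection{Definitions and first properties}

Fix a type.
The vertices $P_1,\ldots,P_4$ have radii $r_1,\ldots,r_4$, and are called {\bf large} or {\bf small} accordingly.
We identify a tetrahedron with the vector $x\in\mathbb R^6$ of its squared edge lengths $x_{ij}$, and we set $x_{ii}=0$.
The tight tetrahedron is $x^0_{ij}=(r_i+r_j)^2$, and we write $s=x-x^0$.

Put the origin $O$ at the center of a support sphere of radius $R$, and write $P_i=\rho_iu_i$ with $\rho_i=r_i+R$ and $|u_i|=1$.
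The Gram matrix of the $P_i$ is
\[
M_R(x):=\left(\tfrac12(\rho_i^2+\rho_j^2-x_{ij})\right)_{i,j}.
\]

\begin{definition}
Let $K$ be the set of $x\geq x^0$ such that $M_R(x)$ is positive semidefinite for some $R\in[0,r]$.
\end{definition}

The set $K$ is compact and contains all the tetrahedra of Theorem~\ref{th:main}.
Conversely, a point of $K$ is realized by vectors $P_i$ in a space whose dimension is the rank of $M_R(x)$.
The $u_i$ are distinct, so this rank is at least $2$.
Moreover $R>0$, since $R=0$ would force $u_i=-u_j$ for all $i\neq j$.
The following lemma proves Conjecture~1 of \cite{FP25}.

\begin{lemma}
\label{lem:height}
For $x\in K$ and $j\neq i$,
\[
(P_i-P_j)\cdot u_i\;\geq\; r_i+r_j\,\frac{r_i-R}{r_i+R}\;\geq\; r_i.
\]
Hence the face opposite to $P_i$ does not enter the sphere centered at $P_i$, and does not even touch it if $R<r$.
\end{lemma}

\begin{proof}
The left-hand side is $(x_{ij}+\rho_i^2-\rho_j^2)/(2\rho_i)$, and $x_{ij}\geq(r_i+r_j)^2$.
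The inequality extends from the three vertices $P_j$ to their convex hull.
\end{proof}

\subsection{Formulas for the density}

Consider the point of the face opposite to $P_i$ with barycentric coordinates $\lambda$.
Its squared distance to $P_i$ is
\[
Q_i(x,\lambda):=\tfrac12\sum_{j,k\neq i}\lambda_j\lambda_k(x_{ij}+x_{ik}-x_{jk}),
\]
which is \emph{linear} in $x$.
Let $U$ be the set of $x\in\mathbb R^6$ such that each $Q_i$ is positive on the whole triangle of $\lambda$'s.
It is open and convex, and it contains $K$.
For $x\in U$, let $E_i(x)$ be the mean of $Q_i(x,\lambda)^{-3/2}$ over this triangle, and set
\[
\delta(x):=\sum_i r_i^3E_i(x).
\]

\begin{proposition}
\label{prop:convex}
The function $\delta$ is smooth and strictly convex on $U$, and it is the density for every non-flat tetrahedron of $K$.
If $x\in U$ and $\mu$ is a pseudometric on $\{1,2,3,4\}$, then $x+\mu\in U$ and $\delta(x+\mu)\leq\delta(x)$.
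\end{proposition}

\begin{proof}
Let $V$ be the volume, $\Omega_i$ the solid angle at $P_i$, and $h$ the height of $P_i$ over the opposite face $F$.
Then $\Omega_i=\int_Fh\,|X-P_i|^{-3}dX$ and $3V=h\cdot\mathrm{area}(F)$, so $E_i=\Omega_i/(3V)$.
By Lemma~\ref{lem:height}, the covered volume is $\sum r_i^3\Omega_i/3$.
Strict convexity holds because $t\mapsto t^{-3/2}$ is strictly convex and $Q_i(x,\cdot)$ determines $x$.
Last, $Q_i(\mu,\lambda)\geq0$ by the triangle inequality.
\end{proof}

We will evaluate $\delta$ at a few points of $U$ which are not Euclidean tetrahedra.
Let $a,b,c$ be the lengths of the edges at $P_i$, and let $\gamma_1,\gamma_2,\gamma_3$ be the cosines of the angles between them, as given by the law of cosines.
Set
\[
D_i:=abc\,(1+\gamma_1+\gamma_2+\gamma_3),\qquad
W^2:=(abc)^2(1-\gamma_1^2-\gamma_2^2-\gamma_3^2+2\gamma_1\gamma_2\gamma_3).
\]
The polynomial $W^2$ does not depend on $i$, since it is $36V^2$ for a Euclidean tetrahedron.
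It may be negative in general.

\begin{lemma}
\label{lem:formula}
If $\gamma_1,\gamma_2,\gamma_3>-1$ and $D_i>0$, then $Q_i$ is positive and
\begin{equation}
\label{eq:formula}
E_i=\frac4W\arctan\frac W{D_i}.
\end{equation}
This is read as $4/D_i$ if $W=0$, and as $\frac4{|W|}\operatorname{artanh}\frac{|W|}{D_i}$ if $W^2<0$.
\end{lemma}

\begin{proof}
The admissible triples $\gamma$ form a convex open set.
Each of them strictly dominates a convex combination of the permutations of $(1,-1,-1)$.
For these permutations $Q_i$ is a square, so $Q_i>0$.
The right-hand side of \eqref{eq:formula} is $\int_0^14D_i\,(D_i^2+W^2t^2)^{-1}dt$, and
\begin{equation}
\label{eq:check}
D_i^2+W^2=2(abc)^2(1+\gamma_1)(1+\gamma_2)(1+\gamma_3)>0.
\end{equation}
Both sides of \eqref{eq:formula} are thus analytic.
They agree for Euclidean tetrahedra by the classical formula $\tan(\Omega_i/2)=6V/D_i$ \cite{Eri90}, hence everywhere.
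\end{proof}

\subsection{The optimization problem}
\label{sec:problem}

We have to maximize the convex function $\delta$ over $K$.
For $w\in\mathbb R^4$, write
\[
\xi:=\sum_i w_i,\qquad \eta:=\sum_i w_i\rho_i,\qquad \ell_w(x):=\sum_{i<j}w_iw_jx_{ij}.
\]
Then
\begin{equation}
\label{eq:form}
w\T M_R(x)w=\xi\sum_iw_i\rho_i^2-\ell_w(x),\qquad
\frac{\partial}{\partial R}\,w\T M_R(x)w=2\xi\eta.
\end{equation}

\paragraph{The type $1111$.}
Here $x_{ij}\leq8$, and $w=(1,1,1,1)$ gives $\sum x_{ij}\leq32$.
Hence $K$ lies in the polytope whose vertices have at most two coordinates equal to $8$, the others being $4$.
Apart from $x^0$, there are three such vertices up to symmetry.
Their densities are $0.721$, $0.652$ and $0.586$ (Table~\ref{tab:test}), all less than $\delta(x^0)$.
By convexity, $x^0$ is the only maximum.
We exclude this type from now on.

\paragraph{Support spheres of radius $r$.}
When $R=r$, we have $\rho_i=\sqrt2$ or $2r$.
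For $i\neq j$,
\begin{equation}
\label{eq:dot}
P_i\cdot P_j\leq0\ \text{ if both are large},\qquad P_i\cdot P_j\leq2r^2\ \text{ otherwise},
\end{equation}
with equality exactly for tight edges.
Since $4r^2<1$, every $w\neq0$ satisfies
\begin{equation}
\label{eq:tight}
w\T M_r(x^0)w-2r^2\xi^2=2r^2\sum_{\rm small}w_i^2+2\sum_{\rm large}w_i^2-2r^2\Big(\sum_{\rm large}w_i\Big)^2>0.
\end{equation}
In particular $x^0\in K$.

Assume further that the edges $ij$ and $ik$ are tight.
Let $m_j$ be the distance from $P_j$ to the axis $OP_i$.
For $P_j$ small or large, $m_j^2$ is $3r^2$ or $2-r^2$ if $P_i$ is small, and $4r^2-2r^4$ or $2$ if $P_i$ is large.
The {\bf azimuth} $\theta_{jk}$ is the angle between $P_j$ and $P_k$ around this axis, so that
\begin{equation}
\label{eq:azimuth}
x_{jk}=\text{constant}-2m_jm_k\cos\theta_{jk}.
\end{equation}
Let $\theta^0_{jk}$ be the azimuth for which $jk$ is tight.
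The value of $x_{jk}$ for $\theta_{jk}=\pi$ is called its {\bf flat value} through $P_i$.
Table~\ref{tab:constants} lists these constants.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|ccc|}
\hline
radii of $P_j$ and $P_k$&$rr$&$1r$&$11$\\ \hline
angle $P_jOP_k$ if $jk$ is tight&$60\dg$&$72.97\dg$&$90\dg$\\
$\theta^0$ for $P_i$ small&$70.53\dg$&$79.81\dg$&$95.38\dg$\\
$\theta^0$ for $P_i$ large&$63.06\dg$&$72.16\dg$&$90\dg$\\
flat value for $P_i$ small&$2.0589$&$4.2834$&$7.3137$\\
flat value for $P_i$ large&$2.5097$&$4.9267$&$8$\\ \hline
\end{tabular}
\caption{Constants for $R=r$.}
\label{tab:constants}
\end{table}

A {\bf star} is a point of $K$ with $R=r$, rank $3$, and three tight edges at some vertex, its center.
It is a {\bf small star} if the center can be chosen small.
A star with five tight edges is {\bf stretched}: the azimuth of its sixth edge is the sum of two tight azimuths.
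The optimum $T^*$ of type $111r$ is stretched.
Table~\ref{tab:stretched} lists the other stretched stars, and each has density less than $\delta^*$.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|l|c|cc|ccc|c|}
\hline
type&$rrrr$&\multicolumn{2}{c|}{$1rrr$}&\multicolumn{3}{c|}{$11rr$}&$111r$\\
slack edge&$rr$&$rr$&$1r$&$rr$&$1r$&$11$&$1r$\\ \hline
its square&1.8301&1.9945&4.0292&2.2742&4.2766&7.0849&4.8190\\
$\delta$&0.7796&0.8048&0.7975&0.7842&0.8080&0.8065&0.7547\\ \hline
\end{tabular}
\caption{The stretched stars other than $T^*$.}
\label{tab:stretched}
\end{table}

\section{Strategy of the proof}
\label{sec:strategy}

In this section and in Section~\ref{sec:away}, $x$ is a point where $\delta$ is maximal on $K$, and we assume $x\neq x^0$.
Our goal is to show that $x$ is a small star.
We have $\delta(x)\geq\delta^*>0.78$, because $T^*\in K$ (see Section~\ref{sec:wedges} for the two non-tight cases).
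Fix $R\leq r$ such that $M_R(x)$ is positive semidefinite, and let $N$ be its kernel.
Thus $w\in N$ means $\sum w_iP_i=0$.

\subsection{Test points}

We use Finsler's lemma \cite{Fin37}: if a real quadratic form $A$ is positive at every non-zero vector where a quadratic form $B$ vanishes, then $A+tB$ is positive definite for some real $t$.

\begin{lemma}
\label{lem:move}
Let $d\in\mathbb R^6$ vanish on the tight edges of $x$, with $\nabla\delta(x)\cdot d>0$.
\begin{enumerate}
\item If $R=r$, then $\ell_w(d)>0$ for some $w\in N$.
\item If $R<r$, then $\ell_w(d)\geq0$ for some non-zero $w\in N$ with $\xi\eta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A smooth path of symmetric matrices starting at $M_R(x)$ becomes positive definite if its derivative is positive definite on $N$.
Suppose that the claim fails.
If $R=r$, move $x$ in the direction $d+t(x^0-x)$, with $t>0$ small.
The derivative on $N$ is $-\ell_w(d)+t\,w\T M_r(x^0)w$, which is positive definite by \eqref{eq:tight}.
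If $R<r$, move $x$ in the direction $d$ and $R$ at speed $t$.
The derivative on $N$ is $-\ell_w(d)+2t\xi\eta$, which is positive definite for some $t$ by Finsler's lemma.
In both cases we stay in $K$ and increase $\delta$, a contradiction.
\end{proof}

\begin{definition}
A {\bf test point} is a point $p\in U$, different from $x$, which agrees with $x$ on the tight edges of $x$ and satisfies $\delta(p)\leq\delta(x)$.
\end{definition}

By strict convexity, Lemma~\ref{lem:move} applies to $d=x-p$ for every test point $p$.
Since $x^0$ is a test point, $N\neq0$.
In the main case, where $R=r$ and $N$ is spanned by one vector $w$, we get
\begin{equation}
\label{eq:test}
\ell_w(p-x)<0\quad\text{for every test point }p.
\end{equation}
Almost every configuration will be excluded by a test point which violates \eqref{eq:test}.

\subsection{Signs and contacts}

\begin{lemma}
\label{lem:sign}
Assume $R=r$, and let $w\in N$ be non-zero with $\xi\geq0$.
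Then there is a slack edge $ij$ with $w_i>0$ and $w_j>0$.
\end{lemma}

\begin{proof}
Write $w=w^+-w^-$ and $Y=\sum w_i^+P_i=\sum w_j^-P_j$.
Multiplying these two expressions, \eqref{eq:dot} gives $|Y|^2\leq2r^2(\sum w_i^+)^2$.
If all the edges within the support of $w^+$ were tight, this would contradict \eqref{eq:tight} for $w^+$.
\end{proof}

\begin{lemma}
\label{lem:hinge}
If $N$ is spanned by one vector $w$, then $x$ has two adjacent tight edges.
\end{lemma}

\begin{proof}
Otherwise we may assume that $13$, $14$, $23$ and $24$ are slack.
Choose non-zero vectors $(a_1,a_2)\perp(w_1,w_2)$ and $(a_3,a_4)\perp(w_3,w_4)$.
Set $d_{ij}=a_ia_j$ on these four edges, and $d_{12}=d_{34}=0$.
Then $M_R(x\pm td)w=0$, so $x\pm td\in K$ for small $t$.
This contradicts strict convexity.
\end{proof}

\section{Near the optimal tetrahedra}
\label{sec:near}

This section does not depend on the previous one.
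It proves:

\begin{proposition}
\label{prop:small}
A small star has density at most $\delta^*$.
Equality holds only for the tetrahedra $T^*$ of types $111r$ and $rrrr$.
\end{proposition}

\subsection{Wedges}
\label{sec:wedges}

Let $A$ be the small center.
The three other vertices are equidistant from $A$ and $O$, so they lie in the plane which bisects $AO$.
Around the midpoint $H$ of $AO$, they determine three consecutive angles $\theta_1\leq\theta_2\leq\theta_3$ with sum $2\pi$.
Each $\theta_i$ is at least the corresponding tight azimuth $\theta_i^0$, and any such angles define a small star.
In type $111r$, two tight angles give $T^*$, whose last edge is $2m\sin\theta^0=4\sqrt{2r/(1+2r)}$.
In type $rrrr$, one tight angle and two equal angles give $T^*$, whose slack edges are $2m\cos(\theta^0/4)=r\sqrt{2\sqrt6+6}$.

Put a small sphere at $O$.
For two vertices $X,Y\neq A$ separated by the angle $\theta$, call $AOXY$ a {\bf wedge}.
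It has five tight edges, and $x_{XY}=m_X^2+m_Y^2-2m_Xm_Y\cos\theta$.
Let $f(\theta)$ be the value of $\delta$ on it.
By Proposition~\ref{prop:convex}, \emph{$f$ is a convex function of $\cos\theta$}.
There are three kinds of wedges, named after the radii of $X$ and $Y$ (Table~\ref{tab:wedge}).

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|cccc|}
\hline
wedge&$m_Xm_Y$&$f(\theta^0)$&$f(120\dg)$&$f(150\dg)$&$f(180\dg)$\\ \hline
$rr$&0.5147&0.7796&0.7341&0.8018&0.8453\\
$1r$&0.9701&0.8065&0.7413&0.7966&0.8474\\
$11$&1.8284&0.8105&0.7395&0.7761&0.8485\\ \hline
\end{tabular}
\caption{Densities of wedges.}
\label{tab:wedge}
\end{table}

By Lemma~\ref{lem:height}, $X$ is the farthest vertex in the direction $HX$.
So the star is the sum of the three half-wedges $AHXY$, each counted with the sign of $\sin\theta$, and both volumes and solid angles add up accordingly.
It follows that $\delta-\delta^*$ has the sign of
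\[
\Phi:=\phi_1(\theta_1)+\phi_2(\theta_2)+\phi_3(\theta_3),\qquad
\phi:=m_Xm_Y\,g,\qquad g(\theta):=\sin\theta\,(f(\theta)-\delta^*).
\]

The tight wedges are the tight tetrahedra of types $rrrr$, $1rrr$ and $11rr$.
Hence $f(\theta^0)\leq\delta^*$ for every wedge which occurs in a given type.
The $rr$-wedge of angle $2\theta^0$ is the stretched star of type $rrrr$, so it has $f(2\theta^0)=0.7796$.

On $[\theta^0,120\dg]$, convexity gives $f(\theta)\leq f(\theta^0)-\kappa(\cos\theta^0-\cos\theta)$, where $\kappa$ is the slope of the chord.
On this interval $\sin\theta\geq\sqrt3/2$ and $\cos\theta\geq-1/2$.
Therefore
\begin{equation}
\label{eq:slope}
g(\theta)\leq g(\theta^0)-k(\theta-\theta^0)\qquad(\theta^0\leq\theta\leq120\dg),
\end{equation}
with angles in radians and $k=\frac34\kappa-\frac12(\delta^*-f(\theta^0))$.
By Table~\ref{tab:wedge}, $k$ exceeds $0.027$, $0.069$ and $0.12$ for the wedges $rr$, $1r$ and $11$ respectively.
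In type $rrrr$ it exceeds $0.038$.

We write $\bar\theta:=2\pi-\theta_1^0-\theta_2^0$ and
\[
\varepsilon:=\bar\theta-\theta_3=(\theta_1-\theta_1^0)+(\theta_2-\theta_2^0).
\]

\subsection{The case $\theta_3\geq\pi$}

This does not occur in type $111r$, where $\bar\theta<170\dg$.
In the other types, $\theta_1$ and $\theta_2$ are less than $120\dg$.
By \eqref{eq:slope}, $\phi_1+\phi_2\leq\phi_1(\theta_1^0)+\phi_2(\theta_2^0)\leq0$, and the first inequality is strict if $\varepsilon>0$.
By convexity, $f$ increases on $[150\dg,180\dg]$, and on $[2\theta^0,180\dg]$ for the $rr$-wedge.
Hence $f$ decreases on $[\pi,\bar\theta]$ while $|\sin\theta|$ increases, so that $\phi_3(\theta_3)\leq\max(0,\phi_3(\bar\theta))$.
For $\varepsilon=0$ the star is stretched, and $\Phi<0$ by Table~\ref{tab:stretched}.
Thus $\Phi<0$ for every $\varepsilon$.

From now on $\theta_3<\pi$.

\subsection{The types $111r$, $11rr$ and $1rrr$}

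On $(\theta^0,150\dg]$, convexity gives $f<\delta^*$.
So $\Phi<0$ if $\theta_3\leq150\dg$.
Assume $\theta_3>150\dg$, so that $\theta_1+\theta_2<210\dg$ and $\phi_1,\phi_2\leq0$.

In type $111r$, we have $\theta_1,\theta_2<120\dg$, and $\Phi=0$ for $\varepsilon=0$.
Since $0\leq f(\bar\theta)-\delta^*<0.04$,
\[
g(\theta_3)\leq\sin\theta_3\,(f(\bar\theta)-\delta^*)\leq g(\bar\theta)+0.04\,\varepsilon.
\]
With \eqref{eq:slope}, this gives $\Phi\leq m_Xm_Y(0.04-0.12)\varepsilon$, as required.

Now consider the types $11rr$ and $1rrr$.
On $[150\dg,180\dg]$, convexity and $1+\cos\theta\geq\frac12\sin^2\theta$ give $f\leq0.849-0.175\sin^2\theta$ for all three wedges.
Hence
\[
g(\theta_3)\leq\max_{t\geq0}\;t\,(0.0425-0.175\,t^2)<0.0081.
\]
So $\phi_3<0.015$, and even $\phi_3<0.008$ unless the third wedge is $11$.
The first two wedges make up for this:
\begin{itemize}
\item
Suppose that one of them is $rr$.
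The other is then $1r$, so the $rr$-wedge has angle less than $130.2\dg$.
It has $\sin\theta>0.76$ and $f<0.7797$, hence $\phi<-0.01$.
The third wedge is $1r$, so $\Phi<0$.
\item
Otherwise both angles are less than $130.2\dg$.
If one of them exceeds $120\dg$, then $f<0.77$ for that wedge by convexity, hence $\phi<-0.026$ and $\Phi<0$.
\item
Otherwise \eqref{eq:slope} gives $\phi_1+\phi_2\leq\phi_1(\theta_1^0)+\phi_2(\theta_2^0)-0.066\,\varepsilon$, where $\varepsilon>\bar\theta-\pi$.
For two $1r$-wedges, $\varepsilon>0.35$, so $\phi_1+\phi_2<-0.023$.
For a $11$-wedge and a $1r$-wedge, the type is $11rr$ and the third wedge is $1r$.
Then $\varepsilon>0.083$ and the $1r$-wedge has $\phi(\theta^0)<-0.0036$, so $\phi_1+\phi_2<-0.009$.
In both cases $\Phi<0$.
\end{itemize}

\subsection{The type $rrrr$}

Choose angles which maximize $\Phi$.
The maximum is non-negative, because $\Phi=0$ at $T^*$.
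Since $f<\delta^*$ on $[\theta^0,2\theta^0]$, we have $\theta_3>2\theta^0$, that is, $\pi-\theta_3<\varepsilon/2$.
Hence $g(\theta_3)\leq0.061(\pi-\theta_3)<0.031\,\varepsilon$.
By \eqref{eq:slope}, this forces $\theta_2>120\dg$.

Rescale so that tight edges have length $1$.
The sixth edge of a wedge is then $y=\sqrt3\sin(\theta/2)$, and its solid angles satisfy
\[
\tan\frac{\Omega_A}2=\frac{\sin\theta}{3+\cos\theta},\qquad
\tan\frac{\Omega_X}2=\frac{\sqrt3\cos(\theta/2)}{3+2y}.
\]
Their derivatives in $\theta$ are $(2-y^2)/(4-y^2)$ and $-1/(2+y)$.
Since $3\sin\theta\,f=2\Omega_A+2\Omega_X$, we get
\[
3g'(\theta)=\psi(y):=2-\frac1{2-y}-\frac3{2+y}+\delta^*(2y^2-3).
\]
The function $\psi$ is negative on $[1,\sqrt{3/2}]$, as $\psi-\delta^*(2y^2-3)=2y(1-y)/(4-y^2)$.
It is strictly concave on $[3/2,\sqrt3]$, where $\psi''<4\delta^*-16$.
At $\theta=120\dg$, $2\theta^0$ and $\pi-\theta^0/2$, it takes the values $0.32$, $0.28$ and $0.24$.

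Neither $\theta_2$ nor $\theta_3$ is tight, so $\psi(y_2)=\psi(y_3)$.
But $\theta_3>2\theta^0$ gives $\psi(y_3)<\psi(3/2)$, so $\psi>\psi(y_3)$ on $[3/2,y_3)$ by concavity.
Hence $\theta_2=\theta_3$.
It follows that $\theta_3\leq\pi-\theta^0/2$ and $\theta_1<90\dg$, so $\psi(y_1)<0<\psi(y_3)$.
If $\theta_1$ were not tight, we could decrease it in favor of $\theta_3$ and increase $\Phi$.
So the star is $T^*$, and Proposition~\ref{prop:small} is proven.

\section{Away from the optimal tetrahedra}
\label{sec:away}

We return to the maximum $x\neq x^0$ of Section~\ref{sec:strategy}.
The test points come from Table~\ref{tab:test}, where every density is less than $0.78$.

\subsection{Two opposite slack edges}

View $12$, $23$, $34$, $14$ as the {\bf sides} of a quadrilateral, and $13$, $24$ as its {\bf diagonals}.

\begin{lemma}
\label{lem:cycle}
If both diagonals are slack, there is a test point $p$ with $p_{ij}>x_{ij}$ on the diagonals and $p_{ij}\leq x_{ij}$ on the sides.
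In type $111r$ with $P_4$ small, we can take $p_{13}\geq x_{13}+0.63$ and $p_{24}=5.03$.
\end{lemma}

\begin{proof}
Let $ik$ be a diagonal and $j$ a third vertex.
Apply \eqref{eq:form} with $(w_i,w_j,w_k)$ as below and the fourth weight zero.
In each case $\xi\eta>0$ for every $R\geq0$, so we may replace $R$ by $r$.
We get $x_{ik}<c+s_{ij}+s_{jk}$, with
\[
\begin{array}{c|ccccc}
r_ir_jr_k&rrr&1rr&1r1&r1r&11r\\ \hline
w&(1,-1,1)&(1,-1,1)&(1,-1,1)&(3,-1,3)&(3,-1,5)\\
c&2.06&4.7&7.32&2.51&4.94
\end{array}
\]
Suppose that the type is not $111r$.
Let $q$ have tight sides and, on each diagonal, the larger of its two constants $c$.
Up to symmetry, $q$ is one of the first four cycle points of Table~\ref{tab:test}.
Let $\mu$ be the shortest-path pseudometric of the quadrilateral whose sides have lengths $s_{ij}$.
Then $p=q+\mu$ is suitable, by Proposition~\ref{prop:convex}.

In type $111r$ with $P_4$ small, we have $x_{24}\leq(\sqrt2+2r)^2<5.03$ and $x_{13}\leq\min(8,\,7.32+s_{14}+s_{34})$.
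Choose $a\in[0,s_{14}]$ and $b\in[0,s_{34}]$ with $a+b=\min(0.7,\,s_{14}+s_{34})$.
Let $p$ have $12$ and $23$ tight, and
\[
p_{14}=2+a,\quad p_{34}=2+b,\quad p_{13}=7.95+a+b,\quad p_{24}=5.03.
\]
It is a convex combination of the last two cycle points and of the mirror image of the last one.
\end{proof}

\subsection{Degenerate support spheres}

\begin{lemma}
\label{lem:R}
We have $R=r$.
\end{lemma}

\begin{proof}
Assume $R<r$.
By Lemma~\ref{lem:move}, $N$ contains non-zero vectors $w$ with $\xi\eta=0$.
We claim that, for a suitable numbering, both diagonals are slack and all these vectors have signs $\pm(+,-,+,-)$.

If $\xi=0$, then $w$ is an affine dependency of the $P_i$.
By Lemma~\ref{lem:height} they are in convex position, so $w$ has two entries of each sign, and the two corresponding edges cross.
By the same lemma, the crossing point lies outside the four spheres, so these edges are slack.

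If $\eta=0$, then $(w_i\rho_i)$ is an affine dependency of the $u_i$.
So the $u_i$ lie on a circle, along which the signs alternate.
Set $t_{ij}^2:=x_{ij}-(r_i-r_j)^2=\rho_i\rho_j|u_i-u_j|^2$.
Then $4r_ir_j\leq t_{ij}^2<16r_ir_j$, with equality on the left for tight edges.
Ptolemy's theorem gives $t_{13}t_{24}=t_{12}t_{34}+t_{14}t_{23}\geq8\sqrt{r_1r_2r_3r_4}$, so both diagonals are slack.

In rank $3$, the vector $w$ is unique up to scaling.
In rank $2$, the $P_i$ and the $u_i$ have the same cyclic order, because $u_i$ is an outer normal of the quadrilateral at $P_i$.
This proves the claim.
The test point of Lemma~\ref{lem:cycle} now gives $\ell_w(x-p)<0$ for all these vectors, which contradicts Lemma~\ref{lem:move}.
\end{proof}

\begin{lemma}
\label{lem:rank}
The matrix $M_r(x)$ has rank $3$.
\end{lemma}

\begin{proof}
Otherwise the rank is $2$, and $W=0$.
Number the vertices cyclically around $O$.
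Let $a,b,c$ be the lengths of the edges at $P_i$, and let $v$ be the sum of their unit vectors, so that $2D_i=abc\,(|v|^2-1)$.
Projecting $v$ on $P_iO$ gives
\[
|v|\geq C:=\sum_{j\neq i}\frac{x_{ij}+\rho_i^2-\rho_j^2}{2\rho_i\sqrt{x_{ij}}},
\qquad\text{hence}\qquad
r_i^3E_i\leq\frac{8r_i^3}{abc\,(C^2-1)}.
\]
Here $C$ increases with $a,b,c$, and $C>1$ in all the cases below.
So we may replace $a,b,c$ by lower bounds.
A side is at least tight, and the square of a diagonal is at least the smaller of its two flat values.
This gives the following bounds on $r_i^3E_i$:
\[
\begin{array}{c|cccc}
r_1r_2r_3r_4&i=1&i=2&i=3&i=4\\ \hline
rrrr&0.233&0.233&0.233&0.233\\
1rrr&0.332&0.194&0.162&0.194\\
11rr&0.263&0.263&0.134&0.134\\
1r1r&0.254&0.131&0.254&0.131\\
111r&0.201&0.188&0.201&0.088
\end{array}
\]
The last three rows sum to less than $0.8$.
For the first two, note that some side is seen from $O$ under an angle of at least $90\dg$, so that $x_{ij}\geq\rho_i^2+\rho_j^2$.
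In the first row, this lowers two entries to $0.124$, for a sum of $0.714$.
In the second row, it lowers one of the entries $0.194$ to $0.117$ or less, for a sum of at most $0.805$.
In all cases $\delta(x)<\delta^*$, a contradiction.
\end{proof}

From now on, $N$ is spanned by a vector $w$ with $\xi\geq0$, and \eqref{eq:test} holds.

\begin{lemma}
\label{lem:forbidden}
Neither of the following situations occurs, for any numbering.
\begin{enumerate}
\item[(A)] Both diagonals are slack, $w_1w_3\geq0$, $w_2w_4\geq0$, and $w_iw_j\leq0$ on every slack side.
\item[(B)] The edges $12$ and $23$ are tight, $24$ is slack, and $w_1,w_2,w_3>0>w_4$.
\end{enumerate}
Moreover $\xi>0$, so the tetrahedron is not flat.
\end{lemma}

\begin{proof}
In situation (A), the point $p$ of Lemma~\ref{lem:cycle} makes every term of $\ell_w(p-x)$ non-negative, against \eqref{eq:test}.
If $\xi=0$, then Lemma~\ref{lem:sign} applied to $w$ and $-w$ puts us in situation (A).

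In situation (B), the edge $13$ is slack by Lemma~\ref{lem:sign}.
Scale $w$ so that $P_4=w_1P_1+w_2P_2+w_3P_3$.
Taking scalar products with $P_4$ and $P_2$, \eqref{eq:dot} gives
\[
w_1+w_2+w_3\geq2,\qquad
w_2\rho_2^2+w_1P_1\cdot P_2+w_3P_3\cdot P_2=P_4\cdot P_2\leq2r^2.
\]
Each of $P_1\cdot P_2$ and $P_3\cdot P_2$ is $0$ or $2r^2$, and these inequalities show that one of them is $0$.
Say $P_2$ and $P_3$ are large.
Since $P_4\cdot P_2>0$, the vertex $P_4$ is small.
If $P_1$ were small, we would have $w_1+w_2\leq1$.
The product with $P_3$ would give $2w_3\leq2\sqrt2\,rw_1+2r^2<2$, against $w_1+w_2+w_3\geq2$.
So the type is $111r$, and $w_2\leq r^2$.

The products with $P_1$ and $P_3$ now give $|w_1-w_3|\leq r^2$.
Since $w_1+w_3\geq2-r^2$, we get $w_1w_3\geq1-r^2$.
The point $p$ of Lemma~\ref{lem:cycle} then satisfies
\[
\ell_w(p-x)\geq0.63\,w_1w_3-(5.03-x_{24})\,w_2\geq0.63\,(1-r^2)-3.03\,r^2>0,
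\]
against \eqref{eq:test}.
\end{proof}

\subsection{Sliding a free sphere}

\begin{lemma}
\label{lem:sliding}
If $14$, $24$ and $34$ are slack and $23$ is tight, then $w_4<0$.
\end{lemma}

\begin{proof}
Assume $w_4\geq0$.
Move $P_4$ with velocity $P_1-P_4$, and let $d$ be the derivative of $x$.
By Lemma~\ref{lem:height}, $\ell_w(d)=2w_4\xi\,P_4\cdot(P_1-P_4)\leq0$.
To contradict Lemma~\ref{lem:move}, it suffices to show that $\delta$ has a positive derivative.

The solid angle at $P_1$ is unchanged, and the one at $P_4$ does not decrease.
The face $P_2P_3P_4$ turns by a small angle $\alpha$ around its edge $P_2P_3$, of length $L=r_2+r_3$.
In this face, let $h$ be the height of $P_4$ and $\sigma$ the half-perimeter.
For $i=2,3$, let $b_i=|P_iP_4|$ and let $\beta_i$ be the angle at $P_i$.
Set $t_2=\sigma-b_3$ and $t_3=\sigma-b_2$.
To first order, the volume loses $Lh^2\alpha/6$, and the solid angle at $P_i$ loses $(1-\cos\beta_i)\alpha$.
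The ratio of the covered volume lost to the volume lost is thus at most $\kappa_2+\kappa_3$, where
\[
\kappa_i=\frac{r_i^3}{Lb_i^2\cos^2(\beta_i/2)}=\frac{r_i^3}{\sigma t_ib_i}.
\]
We show that $\kappa_2+\kappa_3<0.75<\delta(x)$.
Since $t_2+t_3=L$, we may assume $t_2=r_2-e$ and $t_3=r_3+e$ with $e\geq0$.
From $b_2\geq r_2+r$ we get $\sigma\geq L+r+e$ and $b_3\geq r_3+r+2e$.

If $e\leq r/2$, then $t_2b_2\geq r_2^2$ and $t_3b_3\geq\sqrt2\,r_3^2$.
Hence
\[
\kappa_2+\kappa_3\leq\frac{r_2+r_3/\sqrt2}{r_2+r_3+r}\leq\frac1{\sqrt2}.
\]
If $e\geq r/2$, then
\[
\kappa_3\leq\frac{r_3^3}{(r_3+5r/2)(r_3+r/2)(r_3+2r)}<0.23.
\]
By Lemma~\ref{lem:height}, both edges of the face at $P_2$ have a component at least $\nu$ along $P_2O$, where $\nu=r$ if $P_2$ is small and $\nu=1+r^2$ if it is large.
So $2\cos(\beta_2/2)\geq\nu/b_2+\nu/L\geq2\nu/\sqrt{b_2L}$, and $\kappa_2\leq r_2^3/(\nu^2b_2)<0.52$.
\end{proof}

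\subsection{Unfolding a path}

\begin{lemma}
\label{lem:path}
If $12$, $23$ and $34$ are tight and the other edges are slack, then $w_1w_4\leq0$.
\end{lemma}

\begin{proof}
Assume $w_1w_4>0$.
Then $P_1$ and $P_4$ lie on opposite sides of the plane $OP_2P_3$, at distances $z_1$ and $z_4$ with $w_1z_1=w_4z_4$.
Rotate $P_1$ around $OP_2$ into this plane, on the side away from $P_3$.
Likewise, rotate $P_4$ around $OP_3$, away from $P_2$.
Denote the unfolded points by $\widehat P_i$ and their squared distances by $\widehat x$.
Thus $\widehat x_{13}$ and $\widehat x_{24}$ are flat values.

The point $\widehat P_1$ differs from the projection of $P_1$ on the plane by $z_1\tau_1e_2$.
Here $e_2$ is the unit vector of the plane orthogonal to $u_2$ which points away from $P_3$, and $\tau_1=\cot(\theta_{13}/2)$, for the azimuth around $OP_2$.
Likewise, $\widehat P_4$ differs from the projection of $P_4$ by $z_4\tau_4e_3$, with $\tau_4=\cot(\theta_{24}/2)$.
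Since $e_2\cdot e_3=-u_2\cdot u_3$ and the projections satisfy the dependency $w$,
\[
\Big|\sum_iw_i\widehat P_i\Big|^2=w_1w_4\,z_1z_4\left(\tau_1^2+\tau_4^2-2(u_2\cdot u_3)\tau_1\tau_4\right).
\]
We have $z_1z_4\leq m_1m_4$, and each $\tau$ lies between $0$ and the corresponding $\cot(\theta^0/2)$.
The bracket is convex, so its maximum $B$ over this rectangle is reached at a corner.

Let $p$ agree with $\widehat x$, except that $p_{14}\geq\widehat x_{14}+m_1m_4B$.
By \eqref{eq:form},
\[
\ell_w(p-x)=(p_{14}-\widehat x_{14})\,w_1w_4-\Big|\sum_iw_i\widehat P_i\Big|^2\geq0.
\]
There are nine sequences of radii up to reversal, and their thresholds $\widehat x_{14}+m_1m_4B$, rounded up, are
\[
\begin{array}{ccccccccc}
rrrr&1rrr&r1rr&11rr&1r1r&1rr1&r11r&r111&1r11\\ \hline
3.78&6.91&4.29&6.79&7.36&10.22&4.51&6.61&10.03
\end{array}
\]
The path points of Table~\ref{tab:test} exceed these thresholds, so they contradict \eqref{eq:test}.
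\end{proof}

\subsection{Stars with a large center}

\begin{lemma}
\label{lem:large}
If $x$ is a star with a large center, then it is stretched.
\end{lemma}

\begin{proof}
Let $P_3$ be the center.
For $j=1,2,4$, let $v_j$ be the unit vector from the axis $OP_3$ towards $P_j$, and set $c_j=w_jm_j$.
Then $\sum c_jv_j=0$.
Let $p$ have tight edges at $P_3$, and define its other edges by replacing $\cos\theta_{jk}$ in \eqref{eq:azimuth} with
\[
\gamma_{12}=\cos\theta^0_{12}\leq\tfrac12,\qquad\gamma_{24}=-1,\qquad\gamma_{14}=-2.
\]
Whatever the radii, $p$ is one of the seven star points of Table~\ref{tab:test}.
It is a test point as soon as $14$ and $24$ are slack, and
\[
\ell_w(p-x)=2\sum_{j<k}c_jc_k(\cos\theta_{jk}-\gamma_{jk})=-\sum_jc_j^2-2\sum_{j<k}c_jc_k\gamma_{jk}.
\]

Suppose first that the three azimuths are less than $\pi$ and sum to $2\pi$.
Number the vertices so that $\theta_{12}$ is the smallest.
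The other two exceed $90\dg$, so $14$ and $24$ are slack.
Up to scaling, $c_1,c_2,c_4$ are the sides of a triangle with angles $\pi-\theta_{jk}$, and $c_4$ is the longest.
Hence $\ell_w(p-x)\geq c_1c_2-(c_1+c_2-c_4)^2\geq0$, against \eqref{eq:test}.

Otherwise we may assume $\theta_{14}=\theta_{12}+\theta_{24}\leq\pi$, so that $14$ is slack.
If $x$ is not stretched, we may also assume that $24$ is slack.
Up to scaling, $(c_1,c_2,c_4)=(\sin\theta_{24},-\sin\theta_{14},\sin\theta_{12})$.
In the first expression for $\ell_w(p-x)$, the term in $c_1c_2$ is non-negative.
The other two terms sum to
\[
2c_4(2\sin\theta_{24}-\sin\theta_{14}-\sin\theta_{12})
=4c_4\cos\tfrac{\theta_{24}}2\left(2\sin\tfrac{\theta_{24}}2-\sin\big(\theta_{12}+\tfrac{\theta_{24}}2\big)\right).
\]
This is non-negative because $\theta_{24}\geq60\dg$, again against \eqref{eq:test}.
\end{proof}

\subsection{End of the proof}

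We first show that $x$ is a star.
Suppose that it is not.
By Lemma~\ref{lem:hinge}, we may assume that $12$ and $23$ are tight, and then $24$ is slack.

If $14$ and $34$ are slack, then $w_4<0$ by Lemma~\ref{lem:sliding}.
By Lemma~\ref{lem:sign}, the edge $13$ is slack and $w_1,w_3>0$.
This is situation (A) of Lemma~\ref{lem:forbidden} if $w_2\leq0$, and situation (B) if $w_2>0$.

Otherwise we may assume that $34$ is tight, and then $13$ is slack.
By Lemma~\ref{lem:path}, either $14$ is tight or $w_1w_4\leq0$.
So the edge given by Lemma~\ref{lem:sign} is a diagonal.
Reversing the path if necessary, we have $w_1,w_3>0$.
If $w_2w_4\geq0$, this is situation (A).
If $w_2>0>w_4$, it is situation (B).
If $w_4>0>w_2$, then $14$ is tight, and it is situation (B) with $2$ and $4$ exchanged.

Hence $x$ is a star.
If its center is large, it is stretched by Lemma~\ref{lem:large}.
By Table~\ref{tab:stretched} it is then the $T^*$ of type $111r$, which is a small star.
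So every maximum of $\delta$ on $K$ is either $x^0$ or a small star.

In types $11rr$ and $1rrr$, Proposition~\ref{prop:small} excludes small stars, so the only maximum is $x^0$.
In types $111r$ and $rrrr$, the tight tetrahedra have densities $0.7998$ and $0.7796$, which are less than $\delta^*$.
By Proposition~\ref{prop:small}, the only maximum is then $T^*$.
This proves Theorem~\ref{th:main}.

\section{Numerical values}
\label{sec:values}

Every density in this paper is a single evaluation of $\sum r_i^3E_i$ with \eqref{eq:formula}.
The values in Tables~\ref{tab:stretched} and~\ref{tab:wedge} are accurate to $10^{-4}$.

Table~\ref{tab:test} lists the remaining points.
In all of them the edges $12$, $23$ and $34$ are tight, and a dot marks a further tight edge.
An entry with four decimals stands for the exact value defined in Lemma~\ref{lem:path} or Lemma~\ref{lem:large}.
All faces satisfy the strict triangle inequalities and all $D_i$ are positive, so Lemma~\ref{lem:formula} applies.
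The columns $W^2$ and $D_i$ are intermediate results, which can be checked against each other with \eqref{eq:check}.

\begin{table}[htbp]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|ccc|r|rrrr|c|}
\hline
&$r_1r_2r_3r_4$&$x_{13}$&$x_{24}$&$x_{14}$&$W^2$&$D_1$&$D_2$&$D_3$&$D_4$&$\delta$\\ \hline
polytope&$1111$&$\cdot$&$\cdot$&8&$32$&32.97&16&16&32.97&0.721\\
&$1111$&$\cdot$&8&8&$48$&28.97&28.97&12&50.63&0.652\\
&$1111$&8&8&$\cdot$&$0$&27.31&27.31&27.31&27.31&0.586\\ \hline
cycle&$rrrr$&2.06&2.06&$\cdot$&$-1.459$&2.198&2.198&2.198&2.198&0.581\\
&$1rrr$&4.7&2.51&$\cdot$&$-6.502$&14.46&3.075&3.060&3.075&0.678\\
&$11rr$&4.94&4.94&$\cdot$&$-13.557$&18.63&18.63&3.881&3.881&0.716\\
&$1r1r$&7.32&2.51&$\cdot$&$-8.406$&17.78&4.088&17.78&4.088&0.628\\
&$111r$&7.95&5.03&$\cdot$&$-17.747$&22.91&23.09&22.91&4.341&0.670\\
&$111r$&8.65&5.03&2.7&$-16.772$&28.58&21.60&23.81&5.909&0.557\\ \hline
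path&$rrrr$&2.0589&2.0589&3.8&$0.182$&8.208&0.908&0.908&8.208&0.654\\
&$1rrr$&4.2834&2.0589&7&$0.327$&29.82&0.773&1.099&11.23&0.714\\
&$r1rr$&2.5097&4.2834&4.3&$1.261$&13.18&11.04&0.850&11.92&0.640\\
&$11rr$&4.9267&4.2834&7&$2.810$&39.60&13.47&1.059&14.34&0.587\\
&$1r1r$&7.3137&2.5097&7.4&$1.832$&38.66&0.274&13.95&16.75&0.694\\
&$1rr1$&4.2834&4.2834&10.3&$0.733$&35.57&1.208&1.208&35.57&0.634\\
&$r11r$&4.9267&4.9267&4.6&$12.916$&17.05&14.69&14.69&17.05&0.567\\
&$r111$&4.9267&8&7&$27.136$&18.89&18.17&17.73&47.14&0.533\\
&$1r11$&7.3137&4.9267&10.1&$4.558$&42.96&0.587&17.27&45.67&0.584\\ \hline
star&$rr1r$&$\cdot$&2.5097&3.7645&$1.662$&5.871&3.037&6.392&13.71&0.774\\
&$r11r$&$\cdot$&4.9267&3.7645&$7.621$&7.135&18.78&7.823&17.84&0.757\\
&$1r1r$&$\cdot$&2.5097&7.1671&$3.359$&26.07&3.064&7.494&18.88&0.775\\
&$rr11$&$\cdot$&4.9267&7.1671&$2.725$&8.265&3.475&7.247&42.74&0.747\\
&$111r$&$\cdot$&4.9267&7.1671&$20.233$&31.47&22.00&8.392&23.78&0.755\\
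&$r111$&$\cdot$&8&7.1671&$14.638$&9.833&22.15&8.490&51.98&0.726\\
&$1r11$&$\cdot$&4.9267&12&$2.555$&34.28&2.921&7.902&55.62&0.777\\ \hline
\end{tabular}
\caption{The points used in Section~\ref{sec:problem} and in Lemmas~\ref{lem:cycle}, \ref{lem:path} and~\ref{lem:large}. The proof only needs $\delta<\delta^*$ in each row.}
\label{tab:test}
\end{table}

\appendix

\section{The optima occur in saturated packings}
\label{sec:realize}

We check that each $T^*$ is an FM-tetrahedron or a limit of FM-tetrahedra.
For $0<t\leq1$, let $x=(1-t)T^*+tx^0$.
By \eqref{eq:tight}, $M_r(x)$ is positive definite, so $x$ is not flat.
As $R$ decreases from $r$, the matrix $M_R(x)$ becomes singular at some $R>0$.
Thus $x$ has a support sphere $S$ of radius $R<r$ in $\mathbb R^3$.
It remains to show that such an $x$ is an FM-tetrahedron.

Add small spheres tangent to $S$, without creating overlaps, until this is no longer possible.
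Consider a sphere tangent to $S$, with center $P$, and a sphere which does not overlap it, with center $X$.
Then $|X-P|>|P|$, so moving $X$ radially away from $O$ increases $|X-P|$.
Hence every small sphere which meets $S$ overlaps one of the spheres already placed, for otherwise we could push it outwards until it is tangent to $S$.
By compactness, this remains true after a slight dilation of the added centers from $O$, and such a dilation creates no overlap.

A large sphere which meets $S$ contains a small one which meets $S$.
So, however we saturate this packing, $S$ meets only the four spheres of $x$.
The point $O$ then belongs to their four cells and to no other, and $x$ is an FM-tetrahedron.

\end{document}
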